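\documentclass{amsart}

\usepackage{amscd}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OC}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}^{-}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\can}{\mathrm{can}}

\numberwithin{equation}{section}

\begin{document}

\title{Jantzen and Andersen Filtrations via Coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
K\"ubel proved that the tilting equivalence of category $\OC$ carries the Jantzen filtration on the maps from a projective to a Verma module to the Andersen filtration on the maps from a Verma to a tilting module. His proof rests on an isomorphism between two deformed Hom-spaces, which he obtains by a case analysis in codimension one. We give a formula for this isomorphism and verify the required identity by evaluating on one vector. The formula works for every module with a Verma flag.
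\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple Lie algebra $\g$ with Borel and Cartan subalgebras $\lb\supset\h$. Let $\n$ be the nilradical of the opposite Borel and $\rho$ the half sum of the positive roots, and put $\mu'=-2\rho-\mu$ for $\mu\in\h^*$. Over a deformation ring $T$ there is a canonical map $\can:\Delta_T(\mu)\to\nabla_T(\mu)$ from the Verma module to its dual. For a projective object $P$ of the deformed category $\OC$ it induces
$$J:\Hom(P,\Delta_T(\mu))\longrightarrow\Hom(P,\nabla_T(\mu)).$$
For a deformed tilting module $K$, composition of morphisms induces
$$E:\Hom(\Delta_T(\mu'),K)\longrightarrow\Hom(K,\nabla_T(\mu'))^*.$$
When $T=\C[[v]]$, divisibility by powers of $v$ in the targets of $J$ and $E$ gives rise to the Jantzen and the Andersen filtration respectively. The latter was introduced in \cite{An} for algebraic groups and in \cite{S2} for category $\OC$.

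The tilting equivalence $t$ of Arkhipov and Soergel \cite{Ar,S1} identifies the sources of $J$ and $E$ when $K=tP$. Soergel suggested in \cite[Section 4]{S2} that it should match the two filtrations, and K\"ubel proved this in \cite{K1}. His main theorem says that over the local ring of $\h^*$ at the origin there is an isomorphism $L$ between the targets such that $L\circ J=E\circ t$. He defines $L$ over the quotient field and shows that it respects the lattices at each prime of height one. This takes the block decomposition, the structure of subgeneric blocks, the Jantzen sum formula and a distinction of five cases. In \cite{K2} he compares the filtrations again, together with gradings, using sheaves on moment graphs.

We will write $L$ down directly. For any module $M$ with a Verma flag, both targets are duals of the space of coinvariants $C_\mu(M)=(M/\n M)_\mu$. Indeed, up to the sign twist on $T$ which is built into $t$, we have
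$$\Hom(M,\nabla_T(\mu))\cong C_\mu(M)^*\qquad\text{and}\qquad\Hom(tM,\nabla_T(\mu'))\cong C_\mu(M).$$
Under these identifications $J(f)$ and $E(tf)$ both send $m\in M_\mu$ to the coefficient of the highest weight vector in $f(m)$. No localization and no information about blocks is needed.

The first isomorphism is Frobenius reciprocity. The second comes from the fact that the semiregular bimodule, which goes back to Voronov \cite{V} and Arkhipov \cite{Ar}, turns free $U(\n)$-modules into cofree ones. That fact is not ours: it is a step in the construction of the tilting equivalence, see \cite[Section 2]{S1} and \cite[Theorem 5.4]{Br}. Our contribution is to read off $L$ from it. The whole argument consists of Lemmas \ref{frob} and \ref{inv} and the proof of Theorem \ref{main}. The remaining statements recall the setting and identify $tP$ with a deformed tilting module. We use no result of \cite{K1} or \cite{K2}.

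\section{Preliminaries}

Write $U=U(\g)$, $N=U(\n)$ and $S=U(\h)=\C[\h^*]$. Throughout, $T$ is one of the three $S$-algebras
$$R=S_{(0)},\qquad A=\C[[v]],\qquad \C,$$
where the structure map $\tau$ sends $h\in\h$ to $h$, to $\rho(h)v$ and to $0$ respectively. Each is local with residue field $\C$ and has a $\C$-algebra involution $\gamma$ with $\gamma(\tau(h))=-\tau(h)$. An additive map $f$ of $T$-modules is \emph{semilinear} if $f(xa)=f(x)\gamma(a)$ for $a\in T$. For a $T$-module $H$ we put $H^*=\Hom_T(H,T)$ and call $H_\C=H\otimes_T\C$ its \emph{reduction}.

\subsection{Deformed category $\OC$}

The weight spaces of a $\g$-$T$-bimodule $M$ are
$$M_\mu=\{m\in M\mid hm=m\,(\mu(h)+\tau(h))\text{ for all }h\in\h\},\qquad\mu\in\h^*.$$
The category $\OC_T$ consists of the finitely generated bimodules which are the sum of their weight spaces and in which each vector lies in a $\lb$-stable finitely generated $T$-submodule. Thus $\OC_\C=\OC$, and we drop the index $T$ in this case. An unadorned $\Hom$ refers to bimodule maps.

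The Verma module $\Delta_T(\mu)=U\otimes_{U(\lb)}T$, where $\lb$ acts on $T$ through $\mu+\tau$, has the generator $e_\mu=1\otimes1$. Let $\M_T\subset\OC_T$ be the full subcategory of modules with a finite Verma flag. Lifting the generators of the subquotients, we see that every $M\in\M_T$ has a finite basis over $N\otimes T$ consisting of weight vectors.

By \cite[Propositions 2.4, 2.6 and 2.7]{F1}, the projective objects of $\OC_T$ lie in $\M_T$, and reduction is a bijection from their isomorphism classes to those of the projectives in $\OC$. We write $P_T(\lam)$ for the lift of the projective cover $P(\lam)$ of $\Delta(\lam)$.

\subsection{Coinvariants}

Choose an involutive automorphism $\sigma$ of $\g$ which is $-1$ on $\h$. Let $dM$ be the sum of the weight spaces of $M^*$ for the action $(x\xi)(m)=-\xi(\sigma(x)m)$, and set $\nabla_T(\mu)=d\Delta_T(\mu)$. For $M\in\OC_T$ put
$$C_\mu(M)=(M/\n M)_\mu .$$
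We regard elements of $C_\mu(M)^*$ as the linear forms on $M$ which vanish on $\n M$ and on all $M_\nu$ with $\nu\ne\mu$.

\begin{lemma}\label{frob}
For $M\in\OC_T$ the formula $\widehat\varphi(m)=\varphi(m)(e_\mu)$ defines an isomorphism
$$\Hom(M,\nabla_T(\mu))\stackrel{\sim}{\longrightarrow}C_\mu(M)^*,\qquad\varphi\mapsto\widehat\varphi .$$
\end{lemma}

\begin{proof}
Transposition identifies $\Hom(M,d\Delta_T(\mu))$ with $\Hom(\Delta_T(\mu),dM)$. Evaluation at $e_\mu$ identifies the latter with the vectors of weight $\mu$ in $dM$ which are killed by $[\lb,\lb]$. As $\sigma([\lb,\lb])=\n$, these are the elements of $C_\mu(M)^*$.
\end{proof}

In particular $\varphi\mapsto\widehat\varphi(e_\mu)$ identifies $\Hom(\Delta_T(\mu),\nabla_T(\mu))$ with $T$. The map corresponding to $1$ is $\can$.

\section{Tilting modules and the tilting functor}

\subsection{Deformed tilting modules}

\begin{definition}
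A deformed tilting module is a direct summand of a finite sum $\bigoplus_iV_i\otimes\Delta_T(\nu_i)$, where the $V_i$ are finite dimensional $\g$-modules and the $\Delta(\nu_i)$ are simple.
\end{definition}

For $T=\C$ these are the usual tilting modules, and $K(\lam)$ denotes the indecomposable one with highest weight $\lam$. The sums in the definition have both a Verma flag and a $\nabla_T$-flag \cite[Sections 2 and 3]{S2}. Hence by \cite[Corollary 2.13]{S2},
\begin{equation}\label{lift}
\Hom(M,K)\otimes_T\C\stackrel{\sim}{\longrightarrow}\Hom(M_\C,K_\C)
\end{equation}
whenever $M\in\M_T$ and $K$ is a deformed tilting module.

\subsection{Tilting functor}

Let $N^\circledast$ be the graded dual of $N$, an $N$-bimodule by $(nfn')(u)=f(n'un)$. The functor $t$ is defined by means of the semiregular $U$-bimodule $S_{2\rho}$ of \cite[Theorem 1.3]{S1}; see also \cite[Lemma 5.3]{Br}. It contains $N^\circledast$ as an $N$-subbimodule, and we need two of its defining properties:
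\begin{enumerate}
\item[(a)] multiplication $N^\circledast\otimes_NU\to S_{2\rho}$ is bijective;
\item[(b)] $hf-fh=2\rho(h)f-f\circ\mathrm{ad}\,h$ for $h\in\h$ and $f\in N^\circledast$.
\end{enumerate}
Let $\eps\in N^\circledast$ be the augmentation of $N$. For $M\in\M_T$ put $X(M)=S_{2\rho}\otimes_UM$.

\begin{lemma}\label{inv}
The bimodule $X(M)$ is the direct sum of its weight spaces, and these are free of finite rank over $T$. The map $m\mapsto\eps\otimes m$ induces an isomorphism
$$C_\mu(M)\stackrel{\sim}{\longrightarrow}\{w\in X(M)_{\mu+2\rho}\mid\n w=0\}.$$
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_r$ be a basis of $M$ over $N\otimes T$ with $m_j\in M_{\mu_j}$. By (a),
$$X(M)=N^\circledast\otimes_NM=\bigoplus_jN^\circledast\otimes m_jT$$
as an $N$-$T$-bimodule. If $f\in N^\circledast$ is supported on the part of $N$ of weight $-\beta$, then $f\otimes m_j$ has weight $\mu_j+2\rho+\beta$ by (b). This gives the first claim.

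A form $f\in N^\circledast$ satisfies $\n f=0$ exactly when it vanishes on $N\n$, that is, when $f\in\C\eps$. So the vectors $\eps\otimes m_j$, of weight $\mu_j+2\rho$, are a $T$-basis of the $\n$-invariants in $X(M)$. Since $\eps\,\n=0$, the map $m\mapsto\eps\otimes m$ factors through $M/\n M$, and the $m_j$ are a $T$-basis of this quotient.
\end{proof}

Now let $tM$ be the space of semilinear maps $\xi:X(M)\to T$ which vanish on almost all weight spaces, with the actions $(x\xi)(w)=-\xi(xw)$ and $(\xi a)(w)=\xi(w)a$. For a morphism $f$ put $(tf)(\xi)=\xi\circ(\mathrm{id}\otimes f)$. This is the tilting functor of \cite{F2} and \cite{K1}, namely the contragredient of $X(M)$ with the $T$-action twisted by $\gamma$. It is semilinear on morphisms, and $(tM)_\nu$ is the semilinear dual of $X(M)_{-\nu}$.

\begin{theorem}[\cite{S1}; {\cite[Section 2.6]{F2}} in the deformed case]\label{equiv}
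The functor $t$ is an equivalence $\M_T\to\M_T^{opp}$ with $t\Delta_T(\mu)\cong\Delta_T(\mu')$. For $T=\C$ it sends $P(\lam)$ to $K(\lam')$.
\end{theorem}

The weight space $X(\Delta_T(\mu))_{\mu+2\rho}$ has the basis $\eps\otimes e_\mu$. We normalize the identification $\Delta_T(\mu')=t\Delta_T(\mu)$ by
\begin{equation}\label{norm}
e_{\mu'}(\eps\otimes e_\mu)=1 .
\end{equation}
Clearly $X(M)_\C=X(M_\C)$, and dualizing free modules of finite rank commutes with reduction. So Lemma \ref{inv} gives an isomorphism
\begin{equation}\label{red}
(tM)_\C\cong t(M_\C),
\end{equation}
natural in $M\in\M_T$ and compatible with \eqref{norm}.

The next statement corresponds to \cite[Propositions 3.2 and 3.4]{K1}. It plays no role in the construction of $L$.

\begin{prop}\label{tilt}
Let $P\in\OC_T$ be projective. Then $tP$ is a deformed tilting module. If $K$ is any deformed tilting module, every isomorphism $(tP)_\C\to K_\C$ lifts to an isomorphism $tP\to K$.
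\end{prop}

\begin{proof}
All weight spaces below are free of finite rank over $T$, so by Nakayama's lemma a morphism is invertible as soon as its reduction is. The second claim therefore follows from \eqref{lift}.

By Theorem \ref{equiv}, $(tP)_\C=t(P_\C)$ is a summand of $Y_\C$ for some $Y=\bigoplus_iV_i\otimes\Delta_T(\nu_i)$ as in the definition. The inclusion lifts to a map $tP\to Y$ by \eqref{lift}. Write $Y\cong tQ$ with $Q\in\M_T$. The projection $Y_\C\to t(P_\C)$ is the image under $t$ of a map $P_\C\to Q_\C$, which lifts to $P\to Q$ because $P$ is projective. So the projection lifts as well. The composite $tP\to Y\to tP$ reduces to the identity, hence $tP$ is a summand of $Y$.
\end{proof}

Every tilting module in $\OC$ has the form $t(P_\C)$, so it has a unique deformation. In particular the indecomposable deformed tilting module with highest weight $\lam'$ is
\begin{equation}\label{K}
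K_T(\lam')\cong tP_T(\lam).
\end{equation}

\section{The Jantzen and Andersen filtrations}

For $M,K\in\OC_T$ and $\mu\in\h^*$ consider the $T$-linear maps
\begin{align*}
J&:\Hom(M,\Delta_T(\mu))\to\Hom(M,\nabla_T(\mu)),&J(f)&=\can\circ f,\\
E&:\Hom(\Delta_T(\mu),K)\to\Hom(K,\nabla_T(\mu))^*,&E(g)(\psi)&=\psi\circ g .
\end{align*}
Here $\psi\circ g$ is viewed as an element of $T$, which means that $E(g)(\psi)=\widehat\psi(g(e_\mu))$.

\begin{definition}
The $i$-th step $\Delta(\mu)^i$ of the Jantzen filtration is the image of $D^i=\can^{-1}(\nabla_A(\mu)v^i)$ in $\Delta(\mu)$. For $P\in\OC$ projective, the induced filtration on $\Hom(P,\Delta(\mu))$ has the steps $\Hom(P,\Delta(\mu)^i)$.

For a tilting module $K\in\OC$ with deformation $K_A$, the $i$-th step of the Andersen filtration on $\Hom(\Delta(\mu),K)$ is the image of $E^{-1}(\Hom(K_A,\nabla_A(\mu))^*v^i)$ under reduction.
\end{definition}

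The condition defining $D^i$ only involves $\can$ modulo $v^i$, so using $\C[v]$ in place of $A$ gives the same Jantzen filtration.

\begin{theorem}\label{main}
For $M\in\M_T$ and $\mu\in\h^*$ there is an isomorphism $L$, semilinear like $t$, such that
$$
\begin{CD}
\Hom(M,\Delta_T(\mu)) @>J>> \Hom(M,\nabla_T(\mu))\\
@VVtV @VVLV\\
\Hom(\Delta_T(\mu'),tM) @>E>> \Hom(tM,\nabla_T(\mu'))^*
\end{CD}
$$
commutes. In particular this holds for $T=R$, $M=P_R(\lam)$ and $tM=K_R(\lam')$, for all $\lam,\mu\in\h^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{frob}, morphisms $tM\to\nabla_T(\mu')$ correspond to linear forms on $tM$ which are supported in weight $\mu'$ and vanish on $\n(tM)$. Now $(tM)_{\mu'}$ is the semilinear dual of $X(M)_{\mu+2\rho}$, which is free of finite rank. So a linear form supported in weight $\mu'$ is the evaluation $\xi\mapsto\xi(w)$ at a unique $w\in X(M)_{\mu+2\rho}$, and it depends semilinearly on $w$. Since $(y\xi)(w)=-\xi(yw)$ for $y\in\n$, and $tM$ separates the points of $X(M)$, this form vanishes on $\n(tM)$ if and only if $\n w=0$. Lemma \ref{inv} thus gives a semilinear bijection
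$$C_\mu(M)\stackrel{\sim}{\longrightarrow}\Hom(tM,\nabla_T(\mu')),\qquad m\mapsto\psi_m,\qquad\widehat\psi_m(\xi)=\xi(\eps\otimes m).$$
Dualizing it and applying Lemma \ref{frob} to $M$, we obtain the semilinear bijection $L$:
\begin{equation}\label{L}
L(\varphi)(\psi_m)=\gamma(\widehat\varphi(m)).
\end{equation}

Let $f:M\to\Delta_T(\mu)$ and $m\in M_\mu$, and write $f(m)=e_\mu a$ with $a\in T$. Then
$$L(Jf)(\psi_m)=\gamma\bigl(\widehat{\can}(e_\mu a)\bigr)=\gamma(a),$$
while by \eqref{norm}
$$E(tf)(\psi_m)=\widehat\psi_m\bigl((tf)(e_{\mu'})\bigr)=e_{\mu'}(\eps\otimes f(m))=\gamma(a).$$
Hence $L\circ J=E\circ t$. The last sentence of the theorem follows from \eqref{K}.
\end{proof}

The special case at the end of the theorem is the main theorem of \cite{K1}. A different normalization of $\can$ or of \eqref{norm} only multiplies $L$ by a unit. We now deduce the comparison of filtrations, as in \cite{K1}.

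\begin{cor}
Let $P\in\OC$ be projective and $\mu\in\h^*$. Then $tP$ is a tilting module, and
$$t:\Hom(P,\Delta(\mu))\stackrel{\sim}{\longrightarrow}\Hom(\Delta(-2\rho-\mu),tP)$$
maps the $i$-th step of the filtration induced by the Jantzen filtration onto the $i$-th step of the Andersen filtration, for every $i\ge0$.
\end{cor}

\begin{proof}
Let $P_A$ be the projective lift of $P$. By Proposition \ref{tilt}, $tP_A$ is the deformation of the tilting module $tP$. Apply Theorem \ref{main} with $T=A$ and $M=P_A$. Since $\gamma(v)=-v$, the bijection $L$ matches the multiples of $v^i$ on both sides. So $t$ maps
$$J^{-1}\bigl(\Hom(P_A,\nabla_A(\mu))v^i\bigr)\quad\text{onto}\quad E^{-1}\bigl(\Hom(tP_A,\nabla_A(\mu'))^*v^i\bigr).$$
The module on the right reduces onto the $i$-th Andersen step by definition. The module on the left is $\Hom(P_A,D^i)$, because $\nabla_A(\mu)$ is torsion free. It reduces onto $\Hom(P,\Delta(\mu)^i)$, because $P_A$ is projective and $D^i\to\Delta(\mu)^i$ is surjective. Finally, $t$ commutes with reduction by \eqref{red}.
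\end{proof}

Formula \eqref{L} involves neither the projectivity of $M$ nor the choice of a Verma flag, and it is natural in $M$. We have not considered the graded version of $\OC$. Compatibility with that grading is the further input needed to pass from Soergel's results in \cite{S2} to the semisimplicity of the Jantzen layers, first proved in \cite{BB}; for this we refer to \cite{K2}.

\end{document}
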